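\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{tm}{Theorem}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Trigonal pencils and Koike's theorem on Weil classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koike's theorem that the Prym varieties of
\'etale cyclic covers of degree $4$ of genus $4$ curves are dense in a
$9$-dimensional family of Abelian $6$-folds of Weil type. The proof uses a
cover defined by the difference of the two trigonal pencils of the base
curve.
\end{abstract}

\maketitle

\section{Introduction}
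Weil classes on Abelian varieties are a basic test for the Hodge
conjecture. Schoen \cite{Sc1}, \cite{Sc2} showed that they are algebraic on
the generalized Prym varieties of \'etale cyclic covers. This settles the
question for any family in which such Prym varieties are dense.
\par
For covers of curves of genus $4$, density is due to Faber \cite{Fa} in
degree $3$ and to Koike \cite{Ko} in degree $4$. Koike realizes the covering
curve as a complete intersection in $(\PP^1)^4$, proves that its quotient is
not hyperelliptic, and finds the rank of the codifferential of the Prym map
from Max Noether's theorem and sixteen quadratic identities. The same
multiplication map is known to be surjective for general covers of curves of
genus at least $7$ (see \cite{LO} and \cite{BS}), by Clifford index arguments
that do not apply in genus $4$. The consequence of Koike's theorem for Weil
classes has been extended to all imaginary quadratic fields by Markman
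\cite{Ma}, who works with secant sheaves instead of the Prym map.
\par
The purpose of this note is to prove Koike's theorem with almost no
computation. We take a curve $Z$ of bidegree $(3,3)$ in $\PP^1 \times \PP^1$
and the difference $L = \OO_Z(1,-1)$ of its trigonal pencils. The map to be
studied then just multiplies quadratic polynomials in $x$ by quadratic
polynomials in $y$, and it is bijective for every smooth $Z$. To give $L$
order $4$, we let $Z$ pass through the twelve off-diagonal points of a
$4 \times 4$ grid.
\par
The curves themselves are classical (Remark \ref{classical}). Curves on a
quadric for which $\OO(1,-1)$ is torsion, in particular curves through a full
grid, were studied for another purpose by Artebani, Laface and Pirola
\cite{ALP}. What is new here, as far as we know, is the use of this line
bundle to prove the dominance of the Prym map.

\section{The Prym map and its codifferential}
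This section recalls the standard setting (see \cite{Sc1}, \cite{vG2} and
\cite{Ko}) and ends with the statement of the theorem. We work over $\CC$.
\par
Let $Z$ be a smooth connected projective curve of genus $4$. A line bundle
$L$ of order exactly $4$ on $Z$ defines a connected \'etale cyclic cover
$\pi : X \rightarrow Z$ with
\[
\pi_* \OO_X = \OO_Z \oplus L \oplus L^2 \oplus L^3 .
\]
Let $\sigma$ be the deck transformation that acts on the summand $L$ by
$i = \sqrt{-1}$. The Prym variety $P$ of the double cover
$X \rightarrow X/\langle \sigma^2 \rangle$ is principally polarized, and
\[
H^0(P, \Omega^1_P) =
H^0(Z, \omega_Z \otimes L) \oplus H^0(Z, \omega_Z \otimes L^3).
\]
The two summands have dimension $3$, and $\sigma$ acts on them by $i$ and
$-i$. Thus $P$ is an Abelian $6$-fold of Weil type for $k = \QQ(i)$.
\par
Let $V$ be the $i$-eigenspace of $\sigma$ in
$H^1(P, \CC) \subset H^1(X, \CC)$. It carries the Hermitian form
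$i\int_X \alpha \wedge \overline{\beta}$, of signature $(3,3)$. The marked
deformations of $P$, together with its polarization and $\sigma$, are
parametrized by the positive definite $3$-planes $V^{1,0} \subset V$. These
form a connected open subset $D$ of the Grassmannian $\mathrm{Gr}(3,V)$. The
image of $D$ in the moduli space $\mathcal{A}_6$ of principally polarized
Abelian $6$-folds is a $9$-dimensional Shimura variety $\mathcal{H}_6$. On
the moduli space $\mathcal{M}_{13/4}$ of the covers $\pi$, which is
irreducible, we get the Prym map
\[
Pr : \mathcal{M}_{13/4} \longrightarrow \mathcal{H}_6, \qquad
\pi \longmapsto P .
\]
\par
We recall why its codifferential is the multiplication map
\begin{equation} \label{mu}
\mu : H^0(Z, \omega_Z \otimes L) \otimes H^0(Z, \omega_Z \otimes L^3)
\longrightarrow H^0(Z, \omega_Z^2)
\end{equation}
(compare \cite[Proposition 4.1]{LO}). Since $\pi$ is \'etale, it extends over
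the Kuranishi space $B$ of $Z$, and $Pr$ lifts to a period map
$B \rightarrow D$. By Griffiths' formula \cite[Chapter 10]{Vo}, the
derivative of this map along $\xi \in H^1(Z, T_Z)$ is the cup product
\[
\xi : V^{1,0} = H^0(Z, \omega_Z \otimes L) \longrightarrow
H^1(Z, L) = V/V^{1,0}.
\]
For sections $s$ of $\omega_Z \otimes L$ and $t$ of $\omega_Z \otimes L^3$,
the Serre duality pairings satisfy
$\langle \xi s, t \rangle = \langle \xi, st \rangle$. So the transpose of the
derivative is $\mu$. If $\mu$ is bijective, the image of $B$ therefore
contains a non-empty open subset of $D$. Such a set lies in no proper closed
analytic subset of $D$, and hence $Pr$ is dominant.
\par
It remains to find one pair $(Z,L)$ for which $\mu$ is bijective, and we do
this in Section \ref{curves}.

\begin{tm}[Koike] \label{main}
There is a connected \'etale cyclic cover $X \rightarrow Z$ of degree $4$,
with $Z$ of genus $4$, for which the map $\mu$ in \eqref{mu} is an
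isomorphism. Consequently $Pr : \mathcal{M}_{13/4} \rightarrow \mathcal{H}_6$
is dominant.
\end{tm}

The application to the space $W(A) = \bigwedge^6_k H^1(A, \QQ)$ of Weil
classes is the same as in \cite{Ko}, and it uses two known facts. First,
$W(P)$ is spanned by algebraic classes for every $P$ as above \cite{Sc1}.
Second, every Abelian $6$-fold of Weil type for $k$ with split Hermitian form
($\delta = 1$ in the notation of \cite{Ko}) is $k$-linearly isogenous to a
member of the family over $D$ (see \cite{vG1} and \cite{vG2}). The locus in
$D$ where the Weil classes are algebraic is a countable union of closed
analytic subsets. By the theorem it contains a non-empty open set, so by
Baire's theorem it is all of $D$.

\begin{cor}[Koike]
If $A$ is an Abelian $6$-fold of Weil type for $\QQ(\sqrt{-1})$ with
$\delta = 1$, then $W(A)$ is spanned by classes of algebraic cycles.
\end{cor}

\section{Curves in $\PP^1 \times \PP^1$ and twelve points of a grid}
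\label{curves}
Let $S = \PP^1 \times \PP^1$, with affine coordinates $(x,y)$. We first treat
the multiplication map on an arbitrary smooth curve of bidegree $(3,3)$, and
then choose the curve.

\begin{lem} \label{lem}
Let $Z \subset S$ be a smooth curve of bidegree $(3,3)$, and put
$L = \OO_Z(1,-1)$. Then $Z$ is connected of genus $4$, the bundle $L^2$ is
non-trivial, and the multiplication map
\[
H^0(Z, \omega_Z \otimes L) \otimes H^0(Z, \omega_Z \otimes L^{-1})
\longrightarrow H^0(Z, \omega_Z^2)
\]
is an isomorphism.
\end{lem}
\begin{proof}
The curve $Z$ is ample, hence connected. By adjunction
$\omega_Z = \OO_Z(1,1)$, which has degree $6$, so the genus is $4$. Consider
the exact sequence
\[
0 \longrightarrow \OO_S(m-3,n-3) \longrightarrow \OO_S(m,n)
\longrightarrow \OO_Z(m,n) \longrightarrow 0 .
\]
As $\OO_{\PP^1}(-1)$ has no cohomology, the K\"unneth formula shows that the
first sheaf has none when $m = 2$ or $n = 2$. Restriction thus gives
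\begin{equation} \label{res}
H^0(S, \OO_S(m,n)) \cong H^0(Z, \OO_Z(m,n))
\qquad \text{if $m = 2$ or $n = 2$}.
\end{equation}
In particular $H^0(Z, L^2) \cong H^0(S, \OO_S(2,-2)) = 0$, so $L^2$ is
non-trivial. Moreover,
\[
\omega_Z \otimes L = \OO_Z(2,0), \qquad
\omega_Z \otimes L^{-1} = \OO_Z(0,2), \qquad
\omega_Z^2 = \OO_Z(2,2).
\]
By \eqref{res}, their spaces of sections have the bases $\{x^r\}$, $\{y^s\}$
and $\{x^r y^s\}$, where $0 \leq r,s \leq 2$. Multiplication sends
$x^r \otimes y^s$ to $x^r y^s$, so it is an isomorphism.
\end{proof}

Now fix four distinct numbers $a_1, \dots, a_4 \in \CC$ and put
$q_j(x) = \prod_{l \neq j} (x - a_l)$. As sections of $\OO_{\PP^1}(3)$, the
cubics $q_1, \dots, q_4$ have only simple zeros, and no zero is common to all
four.

\begin{prop} \label{prop}
For general $(c_1, \dots, c_4) \in (\CC^*)^4$, the curve $Z \subset S$ of
bidegree $(3,3)$ defined by
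\[
F(x,y) = \sum_{j=1}^4 c_j \, q_j(x) \, q_j(y) = 0
\]
is smooth, and $\OO_Z(4,0) \cong \OO_Z(0,4)$.
\end{prop}
\begin{proof}
Let $(u,v) \in S$ be a base point of the linear system spanned by the four
products $q_j(x) q_j(y)$, and choose $j$ with $q_j(u) \neq 0$. Then $v$ is a
simple zero of $q_j$, so the member $q_j(x) q_j(y) = 0$ is smooth at $(u,v)$.
We also see that $v$, and by symmetry $u$, lies in $\{a_1, \dots, a_4\}$.
Hence there are finitely many base points, and a general member is smooth at
each of them. It is smooth elsewhere by Bertini's theorem.
\par
Since $F(a_j, y) = c_j q_j(a_j) q_j(y)$ is a non-zero multiple of $q_j(y)$,
the line $x = a_j$ cuts out on $Z$ the three points $(a_j, a_l)$ with
$l \neq j$, each with multiplicity one. The four lines $x = a_j$ together
therefore cut out the divisor
\[
E = \sum_{j \neq l} (a_j, a_l)
\]
of degree $12$. Both $F$ and $E$ are symmetric in the two coordinates, so the
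four lines $y = a_l$ also cut out $E$. Thus
$\OO_Z(4,0) \cong \OO_Z(E) \cong \OO_Z(0,4)$.
\end{proof}

\begin{rem} \label{classical}
For $f(x) = \sum_j c_j/(x - a_j)$, the curve $Z$ is the residual of the
diagonal in $\{f(x) = f(y)\}$. In other words, $F$ is the Bezoutian of a
pencil of binary quartics, and the image of $Z$ in
$\mathrm{Sym}^2 \PP^1 = \PP^2$ is one of the Poncelet curves of Darboux (see
\cite[Chapter 2]{Do}). We do not use this description.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $Z$ as in Proposition \ref{prop} and $L = \OO_Z(1,-1)$. Then $L^4$ is
trivial. By Lemma \ref{lem}, $Z$ has genus $4$ and $L^2$ is non-trivial, so
$L$ has order exactly $4$ and defines a connected \'etale cyclic cover of
degree $4$. As $L^3 \cong L^{-1}$, the map $\mu$ is the isomorphism of
Lemma \ref{lem}. We saw in Section 2 that $Pr$ is then dominant.
\end{proof}

\end{document}
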